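\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\Ceq}{\stackrel{+}{=}}
\newcommand{\Cleq}{\stackrel{+}{\leq}}
\newcommand{\Cgeq}{\stackrel{+}{\geq}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cV}{{\cal V}}
\newcommand{\va}{{\sf a}}
\newcommand{\vb}{{\sf b}}
\newcommand{\ve}{{\sf e}}

\newtheorem{Postulate}{Postulate}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}

\title{The algorithmic Markov condition\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Janzing and Sch\"olkopf proved that the recursive, local and global forms of the algorithmic Markov condition agree for Kolmogorov complexity on graphs of constant size. They left a resource-bounded theory as a challenge. We extend their theorem to time-bounded algorithmic probability, add the functional model as a fourth equivalent form, and bound the error of the global form with a constant that does not depend on the number of nodes.

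Under time bounds, d-separation has to be replaced. We give an asymmetric graphical criterion, p-separation, which guarantees that one set of nodes does not help a polynomial-time observer to describe another. It is sound for individual strings without any hardness assumption. If a standard lattice problem is hard, it is complete for all graphs and all sets of nodes. A stricter criterion is exact when the second observer is unbounded, provided that one-way functions exist.

Hardness assumptions cannot be avoided here. Without one-way functions, every d-separation remains valid for efficiently generated data. Moreover, no relativizing proof derives the completeness of p-separation from one-way functions alone.
\end{abstract}

\tableofcontents

\section{Introduction to the algorithmic Markov condition}

A causal graph makes predictions by declaring some observations irrelevant for others. Janzing and Sch\"olkopf \cite{JS} showed that this irrelevance need not be statistical. If the nodes are single strings, it can mean that one string does not shorten the description of another. In their theory a description may take arbitrarily long to decode. We determine which predictions remain when decoding has to be efficient.

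Let $G$ be a directed acyclic graph (DAG) whose nodes $1,\dots,n$ are numbered in causal order and carry strings $x=(x_1,\dots,x_n)$. For a set $S$ of nodes, $x_S$ is the corresponding subtuple. The parents of $j$ form the set $PA_j$. Its non-descendants, including the parents but not $j$, form the set $ND_j$. Their values are $pa_j$ and $nd_j$. The letters $S,T,R$ always denote disjoint sets of nodes. We write $K$ for prefix complexity, $y^*$ for a shortest program of $y$, and $\Ceq$, $\Cleq$ for relations that hold up to an additive constant. Logarithms are binary.

\subsection{Markov conditions for individual objects}

The main theorem of \cite{JS} (Theorem~3 there) asserts the equivalence of three conditions:
\begin{align*}
K(x)&\Ceq \textstyle\sum_j K(x_j|pa_j^*) &&\text{(recursive)},\\
K(x_j|pa_j^*)&\Ceq K(x_j|nd_j^*)\quad\text{for all } j &&\text{(local)},\\
K(x_S|x_R^*)&\Ceq K(x_S|(x_R,x_T)^*)\quad\text{if $R$ d-separates $S$ and $T$} &&\text{(global)}.
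\end{align*}
Theorem~4 there derives them from a functional model, in which programs compute each string from its parents and independent noise. We address two restrictions of these results.

\begin{enumerate}
\item {\it Unbounded time.} The proof rests on the symmetry of algorithmic information, which is not available for efficient descriptions. A resource-bounded theory is posed as a problem in Subsection~4.2 of \cite{JS}.
\item {\it Constant size.} The hidden constants depend on $n$.
\end{enumerate}

The global condition compares two observers who want to describe $x_S$. The first knows $x_R$, and the second also knows $x_T$. Their running times can be bounded separately, and each of the choices in fig.~\ref{table} leads to its own graphical rule. Section~\ref{Sec:Markov} defines the rules and proves the extended equivalence theorem. Section~\ref{Sec:Complete} shows that none of the rules can be enlarged. Section~\ref{Sec:Oracle} examines the assumptions that this requires.

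\begin{figure}[ht]
\centering
\begin{tabular}{lllll}
{\bf first observer} & {\bf second observer} & {\bf rule} & {\bf sound} & {\bf complete}\\[1mm]
unbounded & unbounded & d-separation & always & always\\
polynomial & polynomial & p-separation & always & under Postulate~\ref{SIS}\\
polynomial & unbounded & strong separation & always & iff one-way\\
&&&& functions exist
\end{tabular}
\caption{\label{table}{\small The global Markov condition for different resources (Theorems~\ref{sound}, \ref{complete} and \ref{needed}).}}
\end{figure}

\subsection{Earlier work on other notions of information}

Steudel, Janzing and Sch\"olkopf \cite{SJS} extended the equivalence to all submodular information measures. For such measures, Kenig \cite{Kenig} bounded the information in a d-separated triple by the defect of the recursion. Applied to $K$, these arguments lose a constant at every use of submodularity. Ebtekar, Wang and Janzing \cite{EWJ} studied the randomness deficiency of an observation in a computable causal network. We use the same quantity to measure the defect.

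Shannon-type inequalities have versions for space-bounded complexity \cite{BGRS}. Time is different. Symmetry of information fails in polynomial time if one-way functions exist \cite{LM,LW}, and Hirahara et al.~\cite{HILNO} proved that its failure on average characterizes their existence. A computational asymmetry between cause and effect was also described in \cite{Janzing}.

In cryptography it is well known that two parties can be independent given their transcript and still appear correlated to efficient observers. This is connected to key agreement in \cite{HNOSS}, and \cite{BLMP} connects key agreement to time-bounded complexity. We know of no earlier work that determines which d-separations are affected.

\section{Markov conditions for time-bounded descriptions}
\label{Sec:Markov}

\subsection{Time-bounded algorithmic information}

Fix a universal prefix machine $U$ that simulates other machines with polynomial slowdown.

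\begin{Definition}[time-bounded complexity]${}$\\
For $t\leq\infty$, let $m^t(x|y)$ be the probability that $U$, given $y$ and fair coin tosses as its program, outputs $x$ within $t$ steps. Set
\[
q^t(x|y):=-\log m^t(x|y)\,.
\]
\end{Definition}

For finite $t$ this quantity is computable. It is a standard randomized version of time-bounded Kolmogorov complexity, see \cite{HN}. We use the following facts \cite{LV}.

\begin{enumerate}[(K1)]
\item We have $q^\infty\Ceq K$. If $Q\geq 0$ is lower semicomputable and $\sum_xQ(x|y)\leq 1$, then $K(x|y)\Cleq-\log Q(x|y)$.
\item If a fixed randomized algorithm, given $y$, outputs $x$ within $s$ steps with probability $Q(x|y)$, then $q^v(x|y)\Cleq-\log Q(x|y)$ for some $v$ polynomial in $s$.
\item We have $K(x,y)\Ceq K(y)+K(x|y^*)$ and $K(x|(y,z)^*)\Cleq K(x|y^*)\Cleq K(x|y)$; see also Lemma~7 of \cite{JS}. The last two terms differ by $O(\log|y|)$.
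\end{enumerate}

All machines have access to a background string $\beta$, and all complexities are conditional on it. We omit $\beta$ from the notation.

\begin{Definition}[models and their defect]${}$\\
A model on $G$ is a randomized program $\Pi$, which need not halt. Its probability of producing $x_j$ on input $(j,pa_j)$ is denoted by $\Pi_j(x_j|pa_j)$. The model is $t$-bounded if it is stopped after $t$ steps. The defect of $x$ is
\[
\Delta_\Pi(x):=-\sum_{j=1}^n\log\Pi_j(x_j|pa_j)-K(x)\,.
\]
\end{Definition}

Running $\Pi$ at all nodes in causal order generates a random tuple. By Kraft's inequality, the probability of generating a tuple with defect above $L$ is at most $2^{-L}$, however large $n$ is.

\subsection{Three notions of separation}

Given $S,T,R$, let $A$ consist of the nodes in $S\cup T\cup R$ and all their ancestors. We will need the following description of d-separation \cite{LDLL}.

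\begin{Lemma}[moralization]${}$\\ \label{moral}
$R$ d-separates $S$ and $T$ if and only if $A\setminus R$ can be partitioned into $S'\supseteq S$ and $T'\supseteq T$ so that no family $\{j\}\cup PA_j$ with $j\in A$ meets both parts.
\end{Lemma}

The two new criteria are defined by graph searches and can be checked in linear time.

\begin{Definition}[p-separation and strong separation]${}$\\ \label{psep}
Let $B$ be the smallest set that contains
\begin{enumerate}
\item $R\cup T$,
\item all parents of its nodes, and
\item all children in $A$ of those of its nodes that lie outside $R\cup S$.
\end{enumerate}
Let $D\subseteq B$ be the smallest set that contains
\begin{enumerate}
\item $T$,
\item all children in $B$ of its nodes, and
\item all parents of its nodes, except for parents that lie in $R$.
\end{enumerate}
We say that $R$ p-separates $S$ from $T$ if $S\cap D=\emptyset$, and that it strongly separates $S$ from $T$ if $S\cap B=\emptyset$.
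\end{Definition}

The nodes of $A\setminus B$ can be generated forwards once the values of $R$ and $S\cap B$ are known. The set $D$ is what an observer must generate anew in order to obtain a substitute for $x_T$. Strong separation clearly implies p-separation. The proof of Theorem~\ref{complete} will show that p-separation implies d-separation.

For an example, take $1\to2\to3\to4$ and $R=\{2,4\}$, which d-separates $1$ and $3$. Here $B$ contains all nodes. For $T=\{3\}$ we get $D=\{3,4\}$, so $R$ p-separates $1$ from $3$, although not strongly. For $T=\{1\}$ the set $D$ contains all nodes, so $R$ does not p-separate $3$ from $1$. To see why it should not, think of $x_1$ as a secret key, of $x_2$ as the public key, of $x_3$ as the public key together with a message, and of $x_4$ as the ciphertext.

\subsection{Equivalence of the Markov conditions}

As in \cite{JS}, a statement that holds up to constants is a statement about sequences of strings. In the next theorem $G$ is fixed and the tuple $x$ depends on a parameter $\lambda$. The background is $1^\lambda$, time bounds are polynomials in $\lambda$, and constants do not depend on $\lambda$.

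\begin{Theorem}[equivalence of polynomial-time Markov conditions]${}$\\ \label{equiv}
The following conditions are equivalent.
\begin{enumerate}[{\em I.}]
\item {\bf Recursive form:} for some polynomial $t$,
\[
K(x)\Ceq\sum_{j=1}^n q^t(x_j|pa_j)\,.
\]
\item {\bf Local Markov condition:} for some polynomial $t$ and all $j$,
\[
q^t(x_j|pa_j)\Ceq K(x_j|nd_j^*)\,.
\]
\item {\bf Global Markov condition:} for every polynomial $u$ there is a polynomial $v$ such that
\begin{align*}
K(x_S|x_R^*)&\Ceq K(x_S|(x_R,x_T)^*)&&\text{if $R$ d-separates $S$ and $T$},\\
q^v(x_S|x_R)&\Cleq q^u(x_S|x_R,x_T)&&\text{if $R$ p-separates $S$ from $T$},\\
q^v(x_S|x_R)&\Ceq K(x_S|(x_R,x_T)^*)&&\text{if $R$ strongly separates $S$ from $T$}.
\end{align*}
\item {\bf Functional model:} for some polynomial $t$ there are $\nu_1,\dots,\nu_n\in\{0,1\}^t$ with $K(\nu_1,\dots,\nu_n)\Ceq nt$ such that $U$, with $\nu_j$ on its program tape, computes $x_j$ from $pa_j$ within $t$ steps.
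\end{enumerate}
\end{Theorem}

Condition I says that an efficient causal description of $x$ is as short as any description. We condition on $pa_j$ because $pa_j^*$ may take too long to decompress. For data from any polynomial-time source, $K(x)$ may be replaced with $q^{t'}(x)$ for a large polynomial $t'$. Indeed, by (K2) and Kraft's inequality the two differ by more than $L+O(1)$ with probability at most $2^{-L}$.

The substantial implication is I $\Rightarrow$ III. We prove it in a quantitative form, for single tuples and graphs of any size.

\begin{Theorem}[global Markov condition with uniform error]${}$\\ \label{sound}
Assume that a fixed polynomial-time program extracts $G,\Pi,S,T,R$ from $\beta$, and in (b) and (c) also the time bounds $t,u$ in unary. Then the following hold for every $x$.
\begin{enumerate}[{\em (a)}]
\item If $R$ d-separates $S$ and $T$, then
\[
K(x_S|x_R^*)\Cleq K(x_S|(x_R,x_T)^*)+\Delta_\Pi(x)\,.
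\]
\item If $\Pi$ is $t$-bounded and $R$ p-separates $S$ from $T$, then
\[
q^v(x_S|x_R)\Cleq q^u(x_S|x_R,x_T)+\Delta_\Pi(x)\,.
\]
\item If $\Pi$ is $t$-bounded and $R$ strongly separates $S$ from $T$, then
\[
q^v(x_S|x_R)\Cleq K(x_S|(x_R,x_T)^*)+\Delta_\Pi(x)\,.
\]
\end{enumerate}
Here $v$ is a polynomial in $|\beta|$. This polynomial and the constants depend only on $U$ and on the extracting program.
\end{Theorem}

If $\beta$ simply lists the data, the constants are thus the same for all graphs. The coefficient of $\Delta_\Pi$ is optimal: take two isolated nodes with uniform mechanisms and let them carry the same incompressible string.

The proof needs two lemmas. The first is Levin's conservation of randomness \cite{Levin} in the form that suits us.

\begin{Lemma}[tests are bounded by the defect]${}$\\ \label{test}
Let $P$ be a computable distribution with $P(x)\geq\prod_j\Pi_j(x_j|pa_j)$. If $\tau\geq0$ is lower semicomputable and $\sum_xP(x)\tau(x)\leq1$, then $\log\tau(x)\Cleq\Delta_\Pi(x)$.
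\end{Lemma}

\noindent
Proof: apply (K1) to $P\tau$. $\Box$

\vspace{0.3cm}
If mechanisms need not halt, conditional probabilities need not be lower semicomputable, so they cannot serve as codes. The second lemma avoids them.

\begin{Lemma}[splitting a product]${}$\\ \label{split}
Let $f(a,r),g(b,r)\geq0$ be lower semicomputable. Assume that $\bar f(r):=\sum_af(a,r)$ and $\bar g(r):=\sum_bg(b,r)$ are finite and that $\sum_r\bar f(r)\bar g(r)\leq1$. Then
\[
K(a,r)+K(b,r)-K(r)\Cleq-\log\big(f(a,r)\,g(b,r)\big)\,.
\]
The constant depends only on $U$ and the program that approximates $f$ and $g$, given $\beta$.
\end{Lemma}

\noindent
Proof: write $m:=m^\infty$. Choose computable, finitely supported, rational approximations $f_i,g_i,m_i$ that start from $0$ and increase to $f,g,m$. Define
\[
\phi(a,r):=\sup_i f_i(a,r)\sqrt{\frac{m_i(r)\,\bar g_i(r)}{\bar f_i(r)}}\,,
\]
where terms with $\bar f_i(r)=0$ count as zero, here and below. This function is lower semicomputable. Since $\bar f_i$ increases with $i$, every $l$ satisfies
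\[
\frac{f_l(a,r)}{\sqrt{\bar f_l(r)}}\leq\sum_{i\geq1}\frac{f_i(a,r)-f_{i-1}(a,r)}{\sqrt{\bar f_i(r)}}\,.
\]
The sum of the right side over $a$ is $\sum_i(\bar f_i-\bar f_{i-1})/\sqrt{\bar f_i}\leq2\sqrt{\bar f}$. By the Cauchy--Schwarz inequality,
\[
\sum_{a,r}\phi(a,r)\leq2\sum_r\sqrt{m(r)\bar f(r)\bar g(r)}\leq2\,.
\]
Define $\psi(b,r)$ likewise with $f$ and $g$ exchanged. Then (K1) gives $K(a,r)+K(b,r)\Cleq-\log(\phi\psi)$. Where $fg>0$, letting $i\to\infty$ shows
\[
\phi\psi\geq f\sqrt{m\bar g/\bar f}\cdot g\sqrt{m\bar f/\bar g}=fg\,m\,.
\]
The claim follows from $-\log m(r)\Ceq K(r)$. $\Box$

\vspace{0.3cm}
\noindent
Proof of Theorem~\ref{sound}: we may assume that the right sides are finite. Every function and algorithm below is obtained from $\beta$ by a fixed program, and (K1)--(K3) are used a fixed number of times. This gives the claim about the constants.

\vspace{0.2cm}
(a) Take $S',T'$ from Lemma~\ref{moral}. Let $g(x_{T'},x_R)$ be the product of the factors $\Pi_j$ with $j\in A$ whose family meets $T'$. Let $f(x_{S'},x_R)$ be the product of the other factors with $j\in A$. Summing in reverse causal order shows $\bar f,\bar g\leq1$ and $\sum\bar f\bar g\leq1$. Next, (K1) applied to $m^\infty(x_A)\prod_{j\notin A}\Pi_j(x_j|pa_j)$ gives
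\[
-\log(fg)-K(x_A)\Cleq\Delta_\Pi(x)\,.
\]
Together with Lemma~\ref{split} this yields
\[
J(S',T'):=K(x_{S'},x_R)+K(x_{T'},x_R)-K(x_R)-K(x_{S'},x_{T'},x_R)\Cleq\Delta_\Pi(x)\,.
\]
By (K3), $J(S,T)\Ceq K(x_S|x_R^*)-K(x_S|(x_R,x_T)^*)$, and this is monotone in $T$ up to a constant. By symmetry it is also monotone in $S$. Hence $J(S,T)\Cleq J(S',T')$.

\vspace{0.2cm}
(b) Let a mechanism that runs out of time return the empty string. The model then generates a computable distribution $P\geq\prod_j\Pi_j$ on tuples of strings of length at most $t$. Set
\[
W:=A\setminus B,\quad S_1:=S\cap B,\quad S_2:=S\cap W,\quad R_0:=R\setminus D,\quad R_1:=R\cap D\,.
\]
Definition~\ref{psep} has three consequences.
\begin{itemize}
\item The set $B\setminus D$ contains the parents of its nodes. It contains $R_0$ and, by p-separation, $S_1$.
\item The parents of nodes in $D$ lie in $D\cup R_0$.
\item The parents of nodes in $W$ lie in $W\cup R\cup S_1$.
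\end{itemize}
We can therefore generate $B\setminus D$ first, then $D$, then $W$, and obtain
\begin{equation}\label{factor}
P(x_S,x_T,x_R)=P(x_{S_1},x_{R_0})\,P_D(x_{R_1},x_T|x_{R_0})\,P_W(x_{S_2}|x_{S_1},x_R)\,.
\end{equation}
The conditionals $P_D$ and $P_W$ can be sampled in polynomial time by running the mechanisms in $D$ and in $W$.

Given $x_R$, the first observer proceeds as follows.
\begin{enumerate}
\item Draw $(x'_{R_1},x'_T)$ from $P_D(\cdot|x_{R_0})$.
\item Run $U$ for $u$ steps with the condition $((x_{R_0},x'_{R_1}),x'_T)$. If the output is a tuple indexed by $S$, keep its part $x'_{S_1}$. Otherwise give up.
\item Draw $x'_{S_2}$ from $P_W(\cdot|x'_{S_1},x_R)$, now using the true $x_R$, and output $x'_S$.
\end{enumerate}
The output has distribution $Q(x_S|x_R)=\mu(x_{S_1}|x_{R_0})\,P_W(x_{S_2}|x_{S_1},x_R)$, where
\[
\mu(x_{S_1}|x_{R_0}):=\sum_{x_{R_1},x_T,x_{S_2}}P_D(x_{R_1},x_T|x_{R_0})\,m^u(x_S|x_R,x_T)\,.
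\]
Define the computable function $\tau(x):=m^u(x_S|x_R,x_T)/Q(x_S|x_R)$, with $\tau:=0$ where $Q=0$. In its expectation under (\ref{factor}) the factor $P_W$ cancels, so
\[
\sum_xP(x)\tau(x)\leq\sum_{x_{S_1},x_{R_0}:\,\mu>0}\frac{P(x_{S_1},x_{R_0})}{\mu(x_{S_1}|x_{R_0})}\sum_{x_{R_1},x_T,x_{S_2}}P_D\,m^u\;\leq\;1\,.
\]
At the given tuple both $P$ and $m^u$ are positive, and hence so is $Q$. Lemma~\ref{test} gives $-\log Q(x_S|x_R)\Cleq q^u(x_S|x_R,x_T)+\Delta_\Pi(x)$. Now apply (K2).

\vspace{0.2cm}
(c) Here $S_1$ is empty, so (\ref{factor}) reads $P(x_S,x_T,x_R)=P(x_T,x_R)P_W(x_S|x_R)$. Lemma~\ref{test} with $\tau:=2^{-K(x_S,x_T,x_R)}/P(x_S,x_T,x_R)$ gives
\[
-\log P(x_S,x_T,x_R)\Cleq K(x_S,x_T,x_R)+\Delta_\Pi(x)\,,
\]
and (K1) gives $-\log P(x_T,x_R)\Cgeq K(x_T,x_R)$. Subtracting and using (K2) and (K3), we find
\[
q^v(x_S|x_R)\Cleq-\log P_W(x_S|x_R)\Cleq K(x_S|(x_R,x_T)^*)+\Delta_\Pi(x)\,.\qquad\Box
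\]

\vspace{0.3cm}
\noindent
Proof of Theorem~\ref{equiv}: I $\Rightarrow$ III: apply Theorem~\ref{sound} to $\Pi_j:=m^t(\cdot|pa_j)$, whose defect is bounded by I. The graph, the triple and the polynomials can be built into the extracting program. The reverse inequalities in the two equations of III always hold, by (K1) and (K3).

III $\Rightarrow$ II: take $S=\{j\}$, $R=PA_j$ and $T=ND_j\setminus PA_j$. Then $A=ND_j\cup\{j\}$. All parents of $j$ lie in $R$, so $B=ND_j$ and the separation is strong.

II $\Rightarrow$ I: the nodes $1,\dots,j-1$ lie in $ND_j$. Hence (K3) gives
\[
\sum_jq^t(x_j|pa_j)\Cleq\sum_jK(x_j|(x_1,\dots,x_{j-1})^*)\Ceq K(x)\,.
\]
The opposite inequality follows from (K1).

I $\Leftrightarrow$ IV: let $N$ be the set of those $\nu\in(\{0,1\}^t)^n$ that produce $x$ as in IV. Then $\log|N|=nt-\sum_jq^t(x_j|pa_j)$, and either condition makes $N$ nonempty. Since $N$ can be computed from $x$, we have $\max_{\nu\in N}K(\nu|x^*)\Ceq\log|N|$, where the lower bound is by counting. Since $x$ can be computed from each $\nu\in N$, we have $K(\nu)\Ceq K(x)+K(\nu|x^*)$. Therefore
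\[
nt-\max_{\nu\in N}K(\nu)\Ceq\sum_jq^t(x_j|pa_j)-K(x)\,.
\]
The left side is bounded below, and it is bounded above exactly when IV holds for $t$. $\Box$

\section{Completeness of the separation criteria}
\label{Sec:Complete}

\subsection{Valid independence statements}

Theorem~\ref{sound} holds for every tuple, with constant error. We now show that outside our criteria even a much weaker statement fails. From here on $G$ is fixed and the background is $1^\lambda$. A {\it polynomial-time model} is one that always halts within a time polynomial in $\lambda$.

\begin{Definition}[validity]${}$\\
The triple $(S,T,R)$ is $({\rm poly},{\rm poly})$-valid if, for every polynomial-time model on $G$ and every polynomial $u$, there are a polynomial $v$ and a constant $C$ such that the generated tuple satisfies
\begin{equation}\label{valid}
q^v(x_S|x_R)\leq q^u(x_S|x_R,x_T)+C\log\lambda
\end{equation}
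with probability at least $2/3$, for all large $\lambda$. Setting $u=\infty$ defines $({\rm poly},\infty)$-validity. Setting $v=u=\infty$ defines $(\infty,\infty)$-validity.
\end{Definition}

We use two hardness assumptions. A polynomial-time function $f$ is called {\it one-way} if, for every $C$, every randomized polynomial-time algorithm finds a preimage of $f(\xi)$, with $\xi\in\{0,1\}^\lambda$ uniform, with probability below $\lambda^{-C}$ for infinitely many $\lambda$. This is the usual ``infinitely often'' notion. For the second assumption put $w:=\lambda^2$, and let $\|\cdot\|$ denote the largest absolute value of an entry. {\it Negligible} means $\lambda^{-\omega(1)}$.

\begin{Postulate}[short integer solutions are hard to find]${}$\\ \label{SIS}
For every constant $a$ there is an efficiently computable, polynomially bounded prime $p=p(\lambda)$ with the following property. Given uniform $M\in\Z_p^{\lambda\times2w}$ and $y\in\Z_p^\lambda$, every randomized polynomial-time algorithm has only negligible probability of finding $e\in\Z^{2w}$ with $Me=y$ modulo $p$ and $\|e\|\leq\lambda^a$.
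\end{Postulate}

This is the inhomogeneous SIS assumption of lattice cryptography. It follows from the worst-case hardness of approximating the shortest independent vectors problem within polynomial factors \cite{GPV}.

\begin{Theorem}[classification of valid triples]${}$\\ \label{complete}
For every DAG and all disjoint sets $S,T,R$ the following hold.
\begin{enumerate}[{\em (a)}]
\item The triple is $(\infty,\infty)$-valid if and only if $R$ d-separates $S$ and $T$.
\item Under Postulate~\ref{SIS}, it is $({\rm poly},{\rm poly})$-valid if and only if $R$ p-separates $S$ from $T$.
\item If one-way functions exist, it is $({\rm poly},\infty)$-valid if and only if $R$ strongly separates $S$ from $T$.
\end{enumerate}
\end{Theorem}

Part (a) is the algorithmic counterpart of the classical completeness of d-separation \cite{GVP}. For the other parts we first locate a pattern in the graph and then build a model on it.

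\subsection{Graphical obstructions}

Put $O:=R\cup S$. In this subsection we assume that $R$ d-separates $S$ and $T$. Directed paths may have length zero. The assumption is used in the following form:
\begin{quote}
$(*)$ If two directed paths lead from a common node to $S$ and to $T$, then one of them contains a node of $R$.
\end{quote}

\begin{Definition}[links and chains]${}$\\
A link from $a$ to $c$ is a pair of directed paths $a\leftarrow\cdots\leftarrow h\rightarrow\cdots\rightarrow c$ whose top $h$ lies outside $O$. The path to $a$ is the private leg, and all its nodes other than $a$ must lie outside $O$. The path to $c$ is the public leg, and it is unrestricted. A chain is a sequence of nodes with a link from each node to the next. Nodes may be used more than once.
\end{Definition}

\begin{Lemma}[obstructions to separation]${}$ \label{chain}
\begin{enumerate}[{\em (i)}]
\item From every $s\in S\cap B$ a directed path leads to the first node of a chain $d_0,\dots,d_l$ with $l\geq0$, $d_0,\dots,d_{l-1}\in S$ and $d_l\in R$.
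\item If $S\cap D\neq\emptyset$, there is a chain that begins with $c_0\in T$ and $c_1,\dots,c_{j-1}\in R$, for some $j\geq1$, and ends in one of two ways.

{\bf Type 1:} it ends with $c_j\in R$, and some directed path from $S$ to $c_j$ has all its inner nodes outside $O$.

{\bf Type 2:} it ends with $c_j,\dots,c_k\in S$ and $c_{k+1}\in R$, where $k\geq j$, and the public legs of the links from $c_j,\dots,c_{k-1}$ avoid $R$.
\end{enumerate}
\end{Lemma}

\noindent
Proof: (i) Call a node {\it anchored} if it has a path and a chain as in (i), except that $d_l$ may lie in $R\cup T$. The nodes of $R\cup T$ are anchored, and so are parents of anchored nodes. Let $h\notin O$ be anchored and let $b\in A$ be a child of $h$. Follow a directed path from $b$ up to its first node $c$ in $S\cup T\cup R$. If $c\notin S$, then $b$ is anchored. If $c\in S$, then $h$ is the top of a link from $c$ to the first node of the chain of $h$, and again $b$ is anchored.

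Thus every node of $B$ is anchored. Suppose that the chain of $s\in S\cap B$ ends in $T$. By $(*)$, the last public leg contains a node of $R$; for $l=0$ the path from $s$ does. We cut it at that node.

\vspace{0.2cm}
(ii) Call $d$ {\it exposed} if there is a chain $c_0,\dots,c_{j-1},d$ with $j\geq1$, $c_0\in T$ and $c_1,\dots,c_{j-1}\in R$. The nodes of $T$ are exposed, by a trivial link. Descendants of exposed nodes are exposed, since public legs can be extended. Assume that neither type of chain exists.

We first show that no $s\in S\cap B$ is exposed. Otherwise apply (i) to $s$. If $l=0$, the first node of $R$ on the path from $s$ is exposed, and the part of the path from the last preceding node of $S$ gives type~1. If $l\geq1$, then $d_0$ is exposed and we can join the two chains. Among the links from $d_0,\dots,d_{l-1}$, take the first whose public leg meets $R$ and cut the chain there. This gives type~2.

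Now let $X$ be the set of exposed nodes in $B$. It avoids $S$, contains $T$, and contains all children in $B$ of its nodes. Let $h\notin R$ be a parent of some $d\in X$, so that $h\in B$. Follow a directed path from $d$ up to its first node $c$ in $S\cup T\cup R$. This node is exposed. The nodes before it lie outside $O$, so $c\in B$ by the third rule for $B$. Hence $c\in R\cup T$.

If $h$ were in $S$, then $c\in T$ would contradict $(*)$ and $c\in R$ would give type~1. So $h\notin O$, and $h$ is the top of a link from $c$ to $h$. Hence $h\in X$. We have shown that $X$ is closed under the rules for $D$. Therefore $D\subseteq X$ and $S\cap D=\emptyset$. $\Box$

\subsection{Models that violate the global condition}

Our lower bounds on $q^v$ come from the following lemma. It adapts the argument used for symmetry of information in \cite{LW,HILNO}.

\begin{Lemma}[hard search implies long descriptions]${}$\\ \label{gap}
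Let $x$ be generated by a model, let $z$ be a function of $x_T$, and let $Q(\cdot|x_R,z)$ be a conditional distribution. Assume that, for certain sets $\cV(x_R)$:
\begin{enumerate}
\item replacing $x_S$ with a sample from $Q$ changes the law of $(x_R,z,x_S)$ by at most $\epsilon$ in statistical distance;
\item $x_S\in\cV(x_R)$ with probability at least $1-\epsilon$;
\item given $x_R$, the machine $U$ outputs an element of $\cV(x_R)$ within $v$ steps with average probability $\eta$.
\end{enumerate}
Then the event $q^v(x_S|x_R)\leq-\log Q(x_S|x_R,z)+L$ has probability at most $2\epsilon+2^L\eta$.
\end{Lemma}

\noindent
Proof: the elements of $\cV(x_R)$ with $Q\leq2^Lm^v$ have total $Q$-probability at most $2^Lm^v(\cV(x_R)|x_R)$. Its average is $2^L\eta$. Assumptions 1 and 2 each add $\epsilon$. $\Box$

\vspace{0.3cm}
We also need standard facts about lattice trapdoors. Matrix equations are read modulo a polynomially bounded prime $p$, and $\approx$ means negligible statistical distance. Let $\Gamma\in\Z_p^{\lambda\times w}$ be the gadget matrix of \cite{MP}, padded with zero columns. A {\it trapdoor} for $M$ is an integer matrix $Z$ with $MZ=\Gamma$. The Gaussian of width $\sigma$ gives an integer vector $e$ a probability proportional to $\exp(-\pi\sum_ie_i^2/\sigma^2)$. Conditioning it on $Me=y$ defines the distribution $M_\sigma^{-1}(y)$. For matrices these notions apply to each column independently. The next lemma is from \cite{GPV,MP}; see \cite{WW} for the formulation with general $Z$.

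\begin{Lemma}[trapdoor sampling]${}$\\ \label{trap}
The following hold for polynomially bounded widths, up to events of negligible probability.
\begin{enumerate}
\item One can efficiently generate $M\in\Z_p^{\lambda\times w}$ together with a trapdoor $Z$, such that $\|Z\|\leq1$ and $M\approx$ uniform.
\item Given any $M$ with $w$ or $2w$ columns, a trapdoor $Z$, a vector $y$ and $\sigma\geq w^2\|Z\|$, one can efficiently sample $e\approx M_\sigma^{-1}(y)$. It satisfies $\|e\|\leq w\sigma$.
\item A Gaussian $e\in\Z^w$ of width $\sigma\geq w$ can be sampled efficiently and satisfies $\|e\|\leq w\sigma$. For uniform $M\in\Z_p^{\lambda\times w}$ and uniform $y$,
\[
(M,e,Me)\approx(M,M_\sigma^{-1}(y),y)\,.
\]
\end{enumerate}
\end{Lemma}

Two devices in the construction below are borrowed from lattice cryptography: sampling for a concatenated matrix with a trapdoor for either half \cite{CHKP}, and short matrices that convert one public key into another \cite{GVW}.

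\vspace{0.3cm}
\noindent
Proof of Theorem~\ref{complete}: the three criteria are sufficient by Theorem~\ref{sound}. Indeed, the defect is at most $2$ with probability at least $3/4$, and removing stars costs $O(\log\lambda)$.

For necessity we construct models in which a node may play several roles. Its value is then a list with one field for each role. Nodes without a role carry the empty string.

\vspace{0.2cm}
(a) Suppose that an unblocked path joins $T$ and $S$. At each collider outside $R$, insert a detour along a shortest directed path to $R$ and back. Passing to a subwalk, we obtain a walk from $T$ to $S$ that meets $S\cup T$ only at its ends and meets $R$ exactly at its colliders $c_1,\dots,c_k$. The colliders divide the walk into $k+1$ pieces, each with a top node.

For $i=0,\dots,k$, the top of piece $i$ draws a uniform $\xi_i\in\{0,1\}^\lambda$, which is copied by the nodes of that piece outside $R$. The collider $c_i$ stores $\xi_{i-1}\oplus\xi_i$. Then $x_S$ contains only $\xi_k$, which is uniform given $x_R$. It is easily computed from $x_R$ and the string $\xi_0$ in $x_T$. So the triple is not valid in any of the three senses. In (b) and (c) we may therefore assume d-separation.

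\vspace{0.2cm}
(c) Let $s\in S\cap B$. By Lemma~\ref{chain}(i), some node $h$ has a directed path to $S$ that avoids $R$, and a directed path to $R$. We take $h=s$ if $l=0$, and the top of the last link otherwise. Let $h$ draw a uniform $\xi\in\{0,1\}^\lambda$. The first path carries $\xi$ and the second carries $f(\xi)$, where $f$ is one-way. Then $x_R$ contains only $f(\xi)$.

Apply Lemma~\ref{gap} with $z$ empty and $Q$ the true conditional law of $x_S$ given $x_R$. Let $\cV(x_R)$ consist of the tuples that have a preimage of $f(\xi)$ in place of $\xi$. Then $\epsilon=0$. For every polynomial $v$ and every $C$, we have $\eta\leq\lambda^{-C-2}$ for infinitely many $\lambda$. Since $Q$ is computable, $q^\infty(x_S|x_R,x_T)\Cleq-\log Q$. Taking $L=(C+1)\log\lambda$ shows that (\ref{valid}) has probability at most $1/\lambda$ for infinitely many $\lambda$.

\vspace{0.2cm}
(b) Take a chain from Lemma~\ref{chain}(ii), and put $k:=j$ for type~1. Link $i$ is the link from $c_i$ to $c_{i+1}$. Let $\sigma:=w^2$ and $\sigma':=w^{4j}$, and take $p$ from Postulate~\ref{SIS} with $a=8k+2$.

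\vspace{0.2cm}
{\it The model.} The top of link $i$ generates a matrix $M_i$ with trapdoor $Z_i$. All nodes of the public leg store $M_i$. The nodes of the private leg outside $O$ store $(M_i,Z_i)$. In particular, $c_0\in T$ stores $Z_0$, and no node of $O$ stores a trapdoor.

For $1\leq i\leq k$ with $i\neq j$, the node $c_i$ reads $Z_i$ from its parent. It stores $M_i$ and a sample $F_i$ from $(M_i)^{-1}_\sigma(M_{i-1})$, so that
\[
M_iF_i=M_{i-1},\qquad\|F_i\|\leq w^3\,.
\]
The remaining fields depend on the type.
\begin{itemize}
\item Type 1: the first node of the path from $S$ to $c_j$ stores a Gaussian $e\in\Z^w$ of width $\sigma'$. The inner nodes copy it, and $c_j$ stores $y:=M_{j-1}e$.
\item Type 2: the top of link $j-1$ also draws a uniform $y\in\Z_p^\lambda$, which is stored wherever $M_{j-1}$ is. The node $c_j$ stores a sample $e$ from $[M_{j-1}|M_j]^{-1}_{\sigma'}(y)$, computed with the trapdoor $\binom{0}{Z_j}$.
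\end{itemize}
Apart from repetitions, $x_R$ consists exactly of
\[
M_0,\dots,M_{j-1},\quad F_1,\dots,F_{j-1},\quad y,\quad\text{and for type 2 also }M_k\,.
\]
For type~2 with $j=1$, the fields $M_0$ and $y$ occur in $x_R$ by $(*)$. The matrices $M_j,\dots,M_{k-1}$ do not occur, because their public legs avoid $R$. The tuple $x_S$ consists of $e$, of $F_{j+1},\dots,F_k$, of $M_j,\dots,M_{k-1}$, and of copies of fields of $x_R$.

\vspace{0.2cm}
{\it The second observer can sample $x_S$.} Let $z:=Z_0$. The matrix
\[
Z':=F_{j-1}\cdots F_1Z_0
\]
is a trapdoor for $M_{j-1}$ with $\|Z'\|\leq w^{4(j-1)}$, so it allows sampling at width $\sigma'$. For type~1, the sampler $Q$ uses $Z'$ to draw $e$ from $(M_{j-1})^{-1}_{\sigma'}(y)$. This is the conditional law of the true $e$ given $(x_R,z)$.

For type~2, $Q$ starts from $M_k$. For $i=k,\dots,j+1$ it draws a Gaussian matrix $F_i$ of width $\sigma$ and sets $M_{i-1}:=M_iF_i$. It then draws $e$ from $[M_{j-1}|M_j]^{-1}_{\sigma'}(y)$ with the trapdoor $\binom{Z'}{0}$.

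To compare this with the model, replace all trapdoor samplers in the model by the exact distributions. Then $Z_1,\dots,Z_k$ are unused, and $M_1,\dots,M_k$ can be replaced by independent uniform matrices. Both steps change the law of $(x_R,z,x_S)$ negligibly. The list $(M_k,F_k,M_{k-1},\dots,F_{j+1},M_j)$ is independent of $z$ and of the other fields of $x_R$. By part~3 of Lemma~\ref{trap}, applied to one column at a time, it is $\approx$ the list produced by $Q$. Given all these fields, the two laws of $e$ agree up to negligible error by part~2. Thus assumption~1 of Lemma~\ref{gap} holds for both types, with negligible $\epsilon$.

\vspace{0.2cm}
{\it The first observer cannot.} Let $\cV(x_R)$ consist of the tuples whose fields satisfy $\|e\|\leq w^{4j+1}$, $\|F_i\|\leq w^3$ for $j<i\leq k$, and
\[
M_{j-1}e=y\quad\text{(type 1)},\qquad[M_{j-1}\,|\,M_kF_k\cdots F_{j+1}]\,e=y\quad\text{(type 2)}.
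\]
The true $x_S$ lies in this set except with negligible probability.

Let $([M|M'],y)$ be a uniform instance of the problem in Postulate~\ref{SIS}. Put $M_{j-1}:=M$, and for type~2 put $M_k:=M'$. For $i=j-1,\dots,1$ draw a Gaussian $F_i$ of width $\sigma$ and set $M_{i-1}:=M_iF_i$. By parts~1 and~3 of Lemma~\ref{trap}, these fields together with $y$ are $\approx x_R$.

Every element of $\cV(x_R)$ solves the instance. For type~1 the solution is $(e,0)$. For type~2 write $e=(e',e'')$; the solution is $(e',F_k\cdots F_{j+1}e'')$. Its entries are at most $w^{4k+1}=\lambda^a$ in absolute value. So $\eta$ is negligible for every polynomial $v$.

\vspace{0.2cm}
Finally, $Q$ runs in polynomial time. By (K2) there is one polynomial $u$ with $q^u(x_S|x_R,x_T)\Cleq-\log Q(x_S|x_R,z)$. Lemma~\ref{gap} now shows that (\ref{valid}) has negligible probability for every polynomial $v$ and every $C$. $\Box$

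\subsection{Distinguishing Markov equivalent graphs}

Graphs with the same d-separations impose the same Markov condition when time is unbounded. For the conditions of Theorem~\ref{equiv}, no two different graphs do so if one-way functions exist. On two nodes this is the known failure of symmetry of information.

\begin{Corollary}[every arrow matters]${}$\\
Assume that one-way functions exist. Let $G$ and $G'$ have the same nodes, and let $G$ contain an arrow that $G'$ lacks. Then some polynomial-time model on $G$ has the following property. For every polynomial $v$ and every $C$,
\[
\sum_lq^v(x_l|pa'_l)>K(x)+C\log\lambda
\]
holds with probability at least $1-1/\lambda$ for infinitely many $\lambda$. Here $pa'_l$ refers to $G'$.
\end{Corollary}

\noindent
Proof: let the arrow be $i\to j$. Put $x_i:=\xi$ and $x_j:=f(\xi)$, and leave the other nodes empty. Then $pa'_j$ consists of empty strings, and $pa'_i$ is easily computed from $x_j$. So the sum is at least $K(x_j)+q^{v'}(x_i|x_j)-O(1)$ for some polynomial $v'$. On the other hand, $K(x)\Cleq K(x_j)+K(x_i|x_j)$. The argument for Theorem~\ref{complete}(c) gives the required gap between $q^{v'}(x_i|x_j)$ and $K(x_i|x_j)$. $\Box$

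\section{The role of the hardness assumptions}
\label{Sec:Oracle}

One might hope to prove Theorem~\ref{complete} without assumptions, or at least to base part (b) on arbitrary one-way functions. The next theorem shows what stands in the way.

\begin{Theorem}[when d-separation survives]${}$ \label{needed}
\begin{enumerate}[{\em (a)}]
\item If there are no one-way functions, every d-separated triple is valid in all three senses.
\item There is an oracle relative to which one-way functions exist and every d-separated triple is $({\rm poly},{\rm poly})$-valid.
\end{enumerate}
\end{Theorem}

Part (a) follows the approach of \cite{HILNO} and uses a result of Impagliazzo and Luby \cite{IL}.

\begin{Lemma}[sampling preimages]${}$\\ \label{IL}
Assume that there are no one-way functions. For every polynomial-time function $g$ and every constant $\gamma>0$, there is a randomized polynomial-time algorithm $I$ such that $(I(g(\xi)),g(\xi))$ and $(\xi,g(\xi))$ have statistical distance at most $\gamma$. Here $\xi$ is uniform of any sufficiently large length, which is known to $I$.
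\end{Lemma}

Part (b) uses the independence learner of Impagliazzo and Rudich \cite{IR} and of Barak and Mahmoody \cite{BM}; see also \cite{MMP}. The {\it view} of a participant in a protocol consists of its coins, the transcript, and its oracle queries with their answers.

\begin{Lemma}[independence learner]${}$\\ \label{learner}
Consider a two-party protocol without private inputs that makes at most $\ell$ queries to a random function, and let $\epsilon>0$. There is a deterministic eavesdropper who reads the transcript, makes ${\rm poly}(\ell/\epsilon)$ queries, and with probability at least $1-\epsilon$ obtains a view $\ve$ with two properties. Given $\ve$, the views $\va,\vb$ of the parties are within statistical distance $\epsilon$ of the product of their marginals. Given $\ve$, each query outside $\ve$ occurs in $\vb$ with probability at most $\epsilon$.
\end{Lemma}

The eavesdropper chooses her queries by computing conditional probabilities of views. For polynomial-time parties, which may also use a PSPACE oracle, she therefore runs in polynomial time with that oracle when $1/\epsilon$ is polynomial.

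\vspace{0.3cm}
\noindent
Proof of Theorem~\ref{needed}: (a) Let $P$ be the distribution of a polynomial-time model. Apply Lemma~\ref{IL} with $\gamma=1/100$ to the map from the coins of the model to $x_R$. Running the model on the recovered coins gives an efficient sampler $Q(x_S|x_R)$. The event $Q(x_S|x_R)<P(x_S|x_R)/2$ has probability at most $2\gamma$. The event $m^\infty(x_S|x_R,x_T)>10\,P(x_S|x_R,x_T)$ has probability at most $1/10$.

By d-separation, $P(x_S|x_R)=P(x_S|x_R,x_T)$. Outside the two events, (K2) therefore gives $q^v(x_S|x_R)\Cleq q^\infty(x_S|x_R,x_T)$. This implies validity in all three senses.

\vspace{0.2cm}
(b) Take a PSPACE-complete set together with a random function. With probability one, one-way functions exist relative to this oracle \cite{IR}. Fix a graph, a d-separated triple, a model with a polynomial clock, and a polynomial $u$. By Lemma~\ref{moral}, generating $x_A$ is a two-party protocol with transcript $x_R$, in which $\va$ determines $x_S$ and $\vb$ determines $x_T$. Put $\delta:=\lambda^{-2}$ and $\epsilon:=\delta^2/u$.

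The first observer computes the view $\ve$ of Lemma~\ref{learner} from $x_R$. She draws $\vb'$ from the law of $\vb$ given $\ve$; with the PSPACE oracle she can produce each value with at least half its probability. She then runs $U$ for $u$ steps on $(x_R,x_T(\vb'))$, overwriting the random function with the answers recorded in $\vb'$.

For the analysis let $H$ be an independent random function. Write $H[\ve,\va,\vb]$ for the result of overwriting $H$ with the listed views, in this order. Jointly with the views, $H[\ve,\va,\vb]$ is distributed as the actual random function. Let $X(\vb')$ be the probability that the above run of $U$ outputs $x_S(\va)$ when it uses $H[\ve,\va,\vb']$. Let $Y(\vb')$ be the same probability for $H[\ve,\va,\vb,\vb']$. Then
\[
m^u(x_S|x_R,x_T)=X(\vb)\,,
\]
while the first observer outputs $x_S$ with probability at least $\frac12E_{\vb'}Y(\vb')$.

At a cost of $2\epsilon$ in probability, we may assume that $\ve$ has the properties in Lemma~\ref{learner} and that $\va,\vb,\vb'$ are independent given $\ve$. A run counted by $X(\vb')$ is also counted by $Y(\vb')$, unless it asks a query that occurs in $\vb$ but not in $\ve$. For each run this has probability at most $u\epsilon=\delta^2$ over $\vb$. By Markov's inequality, the event $Y(\vb')<X(\vb')/2$ has probability at most $2\delta^2$. Hence, except with probability $4\delta$ over $(\ve,\va,\vb,H)$, it occurs only for a set of $\vb'$ of measure at most $\delta/2$.

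Given $(\ve,\va,H)$, the variables $X(\vb)$ and $X(\vb')$ are independent and identically distributed. So, except with probability $\delta$, the set of $\vb'$ with $X(\vb')\geq X(\vb)$ has measure at least $\delta$. Combining the two estimates gives
\[
E_{\vb'}Y(\vb')\geq\delta X(\vb)/4\,.
\]
By (K2), inequality (\ref{valid}) with $C=3$ thus fails with probability $O(\lambda^{-2})$ over the oracle and the data. By Markov's inequality and the Borel--Cantelli lemma, for almost every oracle it fails with probability above $1/3$ for only finitely many $\lambda$. There are only countably many graphs, triples, models and polynomials, so one oracle serves for all of them. $\Box$

\section{Conclusions}

The equivalence theorem of \cite{JS} extends to efficient descriptions, but its global part changes shape.

\vspace{0.2cm}
\noindent
(1) The recursive, local, global and functional forms of the polynomial-time Markov condition are equivalent. The error of the global form is at most the defect of the model plus a constant that is independent of the graph.

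\vspace{0.2cm}
\noindent
(2) The symmetric rule of d-separation splits into three rules, according to the resources of the two observers. Under the stated assumptions each rule is exact for all graphs and all sets of nodes.

\vspace{0.2cm}
\noindent
(3) If one-way functions exist, the polynomial-time condition depends on the direction of every arrow.

\vspace{0.2cm}
Two questions remain open. We have not identified the weakest assumption under which p-separation is complete: Postulate~\ref{SIS} suffices, and one-way functions are necessary but do not suffice for a relativizing proof. Also, our observers toss coins, and we have not proved the corresponding statements for deterministic time-bounded complexity.

\end{document}
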